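\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\Aut{\mathrm{Aut}}
\def\Ent{\mathrm{Ent}}
\def\one{\mathbf{1}}

\begin{document}
\title{\bf Counting color critical graphs in the quadratic range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a graph with $f$ vertices, $|F|$ edges and chromatic number $r+1$ that becomes $r$-colorable when a suitable edge is deleted. Mubayi gave a tight lower bound on the number of copies of $F$ in an $n$ vertex graph with $q$ more edges than the Tur\'an graph, for $q<\delta_F n$ and $n$ large enough for the removal lemma. We extend his theorem to all $1\le q\le 2^{-\ell}n^2$, with no other condition on $n$, and describe the extremal graphs. For $r=2$ we take $\ell=|F|+O(f)$, which is best possible for every $F$. For $r\ge3$ and $d$-degenerate $F$ we take $\ell=O(df)$, which has the best possible order for almost all $F$.

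For almost all $F$ we also determine the minimum density of $F$ at every edge density in an interval above $1-1/r$. It is attained by joining a Tur\'an graph to a small clique at random.
\end{abstract}

\section{Introduction}

Let $T_r(n)$ be the $r$-partite Tur\'an graph and let $t_r(n)$ be its number of edges. Rademacher and Erd\H os \cite{E} began the study of how many cliques are forced by $t_r(n)+q$ edges. Lov\'asz and Simonovits \cite{LS} solved this problem for $q\le\delta n^2$, and the asymptotic answer for all $q$ is due to Razborov \cite{Ra}, Nikiforov \cite{N3} and Reiher \cite{Re}.

A graph $F$ is \emph{$r$-critical} if $\chi(F)=r+1$ and $\chi(F-uv)=r$ for some edge $uv$. Simonovits \cite{S} showed that $t_r(n)+1$ edges force a copy of such an $F$ when $n$ is large. Let $h_F(n,q)$ be the least number of copies of $F$ in a graph with $n$ vertices and $t_r(n)+q$ edges, and call a graph that attains it \emph{optimal}. Let $c(n,F)$ be the least number of copies created by adding one edge to $T_r(n)$.

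\begin{theorem}{\bf (Mubayi \cite{M})}\label{mubayi}
For every $r\ge 2$ and $r$-critical $F$ there is $\delta_F>0$ such that $h_F(n,q)\ge q\,c(n,F)$ whenever $n$ is sufficiently large and $1\le q<\delta_Fn$.
\end{theorem}

Pikhurko and Yilma \cite{PY} proved that optimal graphs contain $T_r(n)$ in such a range, and they found $h_F(n,q)$ asymptotically for $q=o(n^2)$. Both papers use the removal lemma, so their bounds on $n$ are of tower type. Little is known for $q=\Theta(n^2)$ when $F$ is not a clique; see \cite{BDLP,IKY} for odd cycles at the Tur\'an densities.

In this paper we extend Theorem \ref{mubayi} to a quadratic range of $q$, and we find how the range depends on $F$. We identify a graph with its edge set. Throughout, $F$ is $r$-critical with $f$ vertices, and
$$\kappa=(30r)^{2f}.$$
The bound $q\,c(n,F)$ can fail once $q$ has order $n$, so we first say what replaces it.

\begin{definition}
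Let $H$ have $n$ vertices and $t_r(n)+q$ edges, and put $s=\kappa^3q/n$. A \emph{frame} of $H$ is a vertex partition $X\cup V_1\cup\dots\cup V_r$ in which $|X|\le s$, the sizes of the $V_i$ differ by at most $s+1$, and every two of the $V_i$ are completely joined. Its \emph{defects} are the vertices of $X$ and the edges inside the $V_i$. Let $c(n,q,F)$ be the minimum, over all such graphs and frames, of the number of copies of $F$ with exactly one defect.
\end{definition}

The number being minimized depends only on the sizes of the $V_i$, the numbers of edges inside them, and the numbers of neighbors that the vertices of $X$ have in them. If $q<n/\kappa^3$, then a frame is a spanning copy of $T_r(n)$, and $c(n,q,F)=q\,c(n,F)$.

A graph is $d$-degenerate if its vertices can be ordered so that each has at most $d$ earlier neighbors.

\begin{theorem}\label{main}
For every $r\ge2$ there is $C=C(r)$ with the following property. Let $F$ be $r$-critical and $d$-degenerate, and put
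$$\ell(F)=\begin{cases}|F|+Cf&\text{if } r=2,\\ Cdf&\text{if } r\ge3.\end{cases}$$
If $1\le q\le2^{-\ell(F)}n^2$, then every optimal graph has a frame, and
$$c(n,q,F)\le h_F(n,q)\le\left(1+\kappa^9q/n^2\right)c(n,q,F).$$
In particular, if also $q<(30r)^{-6f}n$, then every optimal graph contains $T_r(n)$ and $h_F(n,q)\ge q\,c(n,F)$.
\end{theorem}

Random graphs limit the range of any such theorem.

\begin{proposition}\label{sharp}
If $\kappa^2(1-1/r)^{|F|}n^2\le q\le\kappa^{-9}n^2$, then $h_F(n,q)$ is less than both $c(n,q,F)$ and $q\,c(n,F)$, and no optimal graph has a frame.
\end{proposition}

So for $r=2$ the exponent $\ell(F)$ is best possible up to $O(f)$ for every $F$. For instance, the least $n_0$ such that $h_F(n,1)=c(n,F)$ for all $n\ge n_0$ is $2^{|F|/2+O(f)}$. In contrast, one copy of $F$ is forced as soon as $n\ge 2^{O(f)}$ \cite{N2}. For $r\ge3$ the exponent has the right order whenever $d$ is large and $|F|=\Omega(df)$, which holds for almost all $F$. We do not know whether $df$ can always be replaced by $|F|+f$.

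We next ask which defects occur. Following \cite{PY}, for $\xi\in[0,1]^r$ put
$$P(\xi)=\sum_{w\in V(F)}\sum_{\chi}\prod_{w':\,ww'\in F}\xi_{\chi(w')},\qquad
\rho(\xi)=\xi_1+\dots+\xi_r-(r-1),$$
where $\chi$ runs over the proper $r$-colorings of $F-w$. Let $a=\partial_1P(0,1,\dots,1)$ and $N=n/r$. An edge added to $T_r(n)$ creates about $aN^{f-2}$ labeled copies of $F$. Rewiring one vertex so that it has $\xi_iN$ neighbors in the $i$th part gains about $\rho(\xi)N$ edges and creates about $P(\xi)N^{f-1}$ labeled copies.

This construction of \cite{PY} shows that $\delta_F$ can be exponentially small in $f$. Let $F$ be $T_r(rt)$ plus an edge, with $t$ large, and let $\xi=(\frac12,\frac12+2r(\frac23)^t,1,\dots,1)$. Then $P(\xi)\le ar(\frac23)^t=a\rho(\xi)/2$, so $\delta_F\le2(\frac23)^t$.

\begin{theorem}\label{edge}
Suppose that $P>a\rho$ on $(0,1]^r$. Then there is $\delta>0$ such that for $1\le q\le\delta n^2$ every optimal graph has a frame with $X=\emptyset$.
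\end{theorem}

{\bf $K_4$ minus an edge.} Here $P=2\xi_1\xi_2(\xi_1+\xi_2)$ and $a=2$. Since $\xi_1\xi_2\ge\rho$, Theorem \ref{edge} applies. For all $1\le q\le\delta n^2$ it leads to the exact value
\begin{equation}\label{diamond}
h_F(n,q)=\min_{2n/5\le x\le n/2}\left\{b\binom x2+x\left(2bj-y\binom{j+1}2\right)\right\},
\end{equation}
where $x$ is an integer, $y=n-x$, $b=t_2(n)+q-xy$ and $j=\lfloor2b/y\rfloor$.

\medskip
{\bf Typical graphs.} Most color critical graphs behave in the opposite way.

\begin{definition}
A graph is \emph{$t$-rich} if it arises from an $r$-partite graph with classes $A_1,\dots,A_r$ by adding an edge $uv$ inside $A_1$, and for each $j$ every set of at most $r$ vertices outside $A_j$ has at least $t$ common neighbors in $A_j$.
\end{definition}

Examples are the complete $r$-partite graphs with classes of size at least $t$, plus an edge. For fixed $r$ and $t$, almost all labeled $r$-critical graphs on $f$ vertices are $t$-rich as $f\to\infty$ (see Section \ref{secrich}). For $S\subseteq V(F)$, let $\pi(S)$ be the number of proper $r$-colorings of $F-S$, and let $\partial(S)$ be the number of edges with exactly one end in $S$. Put
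\begin{align*}
\Phi(\zeta,\eta)&=\sum_{S\subseteq V(F)}\pi(S)\,\zeta^{|S|}\left(\frac{1-\zeta}r\right)^{f-|S|}\eta^{\partial(S)},\\
\Psi(\zeta,\eta)&=(1-1/r)(1-\zeta)^2+2\eta\zeta(1-\zeta)+\zeta^2.
\end{align*}
Take a Tur\'an graph on $(1-\zeta)n$ vertices and a clique on $\zeta n$ further vertices, and add each pair between them independently with probability $\eta$. With high probability the result has $(\Phi+o(1))n^f$ labeled copies of $F$ and $(\Psi+o(1))n^2/2$ edges.

\begin{theorem}\label{rich}
For every $r\ge2$ there is $t$ such that for every $t$-rich $F$ the following hold with some $\delta>0$.

{\rm(a)} If $n/\delta\le q\le\delta n^2$, then every optimal graph has a frame in which $X$ is a clique and every $V_i$ is independent.

{\rm(b)} If $1-1/r<p<1-1/r+\delta$ is fixed and $t_r(n)+q=(p+o(1))n^2/2$, then
$$h_F(n,q)=\Big(\min\{\Phi(\zeta,\eta):\ \zeta,\eta\in[0,1],\ \Psi(\zeta,\eta)=p\}+o(1)\Big)\frac{n^f}{\Aut(F)}.$$
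\end{theorem}

Here $\Aut(F)$ is the number of automorphisms of $F$. In the proofs we count \emph{embeddings} of $F$, that is, edge-preserving injections. Their number in $H$ is written $\#F$, and it is $\Aut(F)$ times the number of copies. We fix an edge $uv$ and a proper $r$-coloring of $F-uv$; this gives $u$ and $v$ the same color. For a set of pairs $B$, we write $d_B(x)$ for the number that contain $x$. Until the end of Section \ref{secmain}, implied constants depend only on $r$. We write $\log$ for the binary logarithm.

\section{Five lemmas}

The first two lemmas take the place of the removal lemma. The first step of Lemma \ref{degenerate} follows Nikiforov \cite{N1}. Its second step is an entropy form of dependent random choice; see \cite{FS,L,DS} for related embedding and counting results.

\begin{lemma}\label{degenerate}
Let $G$ be a graph with $m$ vertices and let $U_1,\dots,U_r\subseteq V(G)$. Suppose that for each $j$, every set of fewer than $j$ vertices has at least $m/r^3$ common neighbors in $U_j$. Let $J$ be a properly $r$-colored $d$-degenerate graph with $h$ vertices, where $d\ge1$. Then at least $2^{-O(dh)}m^h$ homomorphisms from $J$ to $G$ send color class $j$ into $U_j$ for all $j$.
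\end{lemma}

\proof
Call a $j\times k$ array of vertices \emph{good} if row $i$ lies in $U_i$ for each $i$ and entries in different rows are adjacent. Let $p_j(k)$ be the proportion of the $m^{jk}$ arrays that are good. We claim that $p_j(k)\ge2^{-O(k^2)}$. This is clear for $j=1$.

Let $j>1$ and $T=r^3k$, and take a good $(j-1)\times T$ array. For $z\in U_j$ let $c(z)$ be the number of columns completely joined to $z$, and put $c(z)=0$ for other vertices. The average of $c(z)$ over $V(G)$ is at least $k$. Since $\binom ck\ge c-k+1$, we get $\sum_z\binom{c(z)}k\ge m$. Hence some $k$ columns have at least $2^{-T}m$ common neighbors in $U_j$. Summing over arrays and sets of columns gives $2^Tp_j(k)\ge2^{-Tk}p_{j-1}(T)$, and the claim follows.

Now put $k=2d$, and let $Z$ be a uniformly random good $r\times k$ array. Its entropy satisfies $\Ent(Z)\ge rk\log m-C_1k^2$ with $C_1=C_1(r)$. Go through the vertices of $J$ in the degenerate order. If $w$ has color $j$, let $L_w$ consist of the vertices of $U_j$ that are adjacent to all entries of $Z$ outside row $j$ and to the images of the earlier neighbors of $w$. Choose the image $x_w$ uniformly from $L_w$. Every entry of row $j$ belongs to $L_w$, so this is possible.

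Put $\omega_w=\E\log(m/|L_w|)$, and let $w_1,\dots,w_l$ be the earlier neighbors of $w$. Conditioning does not increase entropy, so
$$\Ent(Z,x_{w_1},\dots,x_{w_l})\ge(rk+l)\log m-C_1k^2-\sum_i\omega_{w_i}.$$
On the other hand, we may reveal row $j$ last, when $L_w$ is already known. This bounds the same entropy from above by $(rk+l)\log m-k\omega_w$. Thus $\omega_w\le C_1k+\frac1k\sum_i\omega_{w_i}$. As $l\le k/2$, induction gives $\omega_w\le2C_1k$ for all $w$. Given $Z$, the random homomorphism $(x_w)$ therefore has entropy at least $h(\log m-2C_1k)$, and the lemma follows.
\qed
\medskip

For $r=2$ we need a sharper count. It uses the idea of a dominating vertex from \cite{CFS}.

\begin{lemma}\label{bipartite}
Let $r=2$. Let $G$ have $m\ge48f^44^f$ vertices and minimum degree at least $pm$, where $p\ge1/4$. If the ends of an edge $xy$ have at least $m/8$ common neighbors, then $xy$ lies in at least $2^{-O(f)}p^{|F|+f}m^{f-2}$ embeddings of $F$.
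\end{lemma}

\proof
Let $S$ be the common neighborhood, and let $A$ and $A'\cup\{u,v\}$ be the color classes of $F-uv$, where $u,v\notin A'$. Send $u,v$ to $x,y$. Choose $z\in S$ uniformly, and send the vertices of $A'$ to independent uniform neighbors of $z$. For $w\in A$, let $L_w$ be the set of vertices of $S$ adjacent to the images of all neighbors of $w$ in $A'$. Note that $z\in L_w$, and send $w$ to a uniform element of $L_w$. This gives a homomorphism.

Suppose that $w$ has $l$ neighbors in $A'$. Each of the at most $m^l$ lists of their images has probability at most $|L_w|/(|S|(pm)^l)$. Hence
\begin{equation}\label{inverse}
\E\,(m/|L_w|)\le8p^{-l}.
\end{equation}
It follows that the map fails to be injective with probability at most $8f^24^f/m\le1/(6f^2)$.

Given $z$, the map obtained has probability $2^{\Lambda}m^{2-f}$, where
$$\Lambda=|A'|\log\frac m{d_G(z)}+\sum_{w\in A}\log\frac m{|L_w|}\ge0.$$
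By (\ref{inverse}) and Jensen's inequality, $\E\Lambda\le\Lambda_0:=3f+(|F|+f)\log(1/p)$. By Markov's inequality, $\Lambda\le\Lambda_0+1$ with probability at least $1/(\Lambda_0+1)\ge1/(3f^2)$. So for some $z$, with conditional probability at least $1/(6f^2)$ the map is an embedding with $\Lambda\le\Lambda_0+1$. There must be at least $2^{-\Lambda_0-1}m^{f-2}/(6f^2)$ such embeddings.
\qed
\medskip

Adding any $q$ edges to $T_r(n)$ shows that an optimal graph satisfies
\begin{equation}\label{upper}
\#F\le f^2qn^{f-2}.
\end{equation}
We will use the theorem of Andr\'asfai, Erd\H os and S\'os \cite{AES}: a $K_{r+1}$-free graph with $m$ vertices and minimum degree greater than $\frac{3r-4}{3r-1}m$ is $r$-partite. The way we select an edge from a clique below is as in the work of Bollob\'as and Nikiforov \cite{BN} on joints.

\begin{lemma}\label{stable}
If $C=C(r)$ is large enough and $1\le q\le2^{-\ell(F)}n^2$, then every optimal graph $H$ can be made $r$-partite by deleting at most $\kappa^{-5}n^2$ edges.
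\end{lemma}

\proof
Put $\theta=2^{-|F|-C_0f}$ if $r=2$ and $\theta=2^{-C_0df}$ if $r\ge3$. Here $C_0=C_0(r)$ is large and $C$ is much larger. Note that $n\ge2^{\ell(F)/2}$. Let
$$\e=\frac f{6r^4(|F|+f)}\ge\frac1{6r^4(\min(d,f)+1)},\qquad \tau=\frac{f^4q}{\theta n^2}+\frac1n.$$
By the choice of $C$ we have $\tau\le\e\kappa^{-5}/3$.

Call an edge \emph{heavy} if it lies in at least $\theta n^{f-2}$ embeddings. By (\ref{upper}) there are at most $f^4q/\theta$ heavy edges. Delete them. Then, as long as possible, delete a vertex of degree less than $(1-1/r)i+\e(n-3i)$, where $i$ is the current number of vertices. Let $G$ be the final graph and $m$ its order. Summing these degree bounds and using $t_r(n)\ge(1-1/r)\binom n2$, we obtain
\begin{equation}\label{left}
|G|\ge(1-1/r)m^2/2+\e n(n-m)/2-\tau n^2.
\end{equation}
In particular $m>0$. The minimum degree of $G$ is at least $pm$, where
$$p=1-1/r+\e(n/m-3)\ge1-1/r-2\e.$$
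Since $p<1$, we have $m>\e n$.

Suppose that $G$ contains a $K_{r+1}$. Let $D_0,\dots,D_r$ be the complements of the neighborhoods of its vertices, so $|D_i|\le(1/r+2\e)m$. Then
$$m\ge\sum_i|D_i|-\sum_{i<j}|D_i\cap D_j|=\sum_{i<j}|D_i\cup D_j|-(r-1)\sum_i|D_i|.$$
Hence some edge $xy$ of the clique has a common neighborhood $S$ with
$$|S|\ge\left(1-\frac2r+\frac2{r^2(r+1)}-4\e\right)m.$$
As $\e\le1/(6r^4)$, any $r-2$ vertices have at least $m/r^3$ common neighbors in $S$, and any $r-1$ vertices have at least $m/r^3$ common neighbors in $G$.

If $r\ge3$, apply Lemma \ref{degenerate} to $J=F-u-v$ with $U_1=\dots=U_{r-1}=S$ and $U_r=V(G)$, where $r$ is the color of $u$ and $v$. Extend each homomorphism by sending $u,v$ to $x,y$. At most $f^2m^{f-3}$ of the resulting maps are not injective. Since $m\ge2^{-O(d)}n$ and $n\ge2^{Cdf/2}$, the edge $xy$ lies in at least $2^{-O(df)}n^{f-2}$ embeddings.

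If $r=2$, use $\ln(1+\beta)\ge\beta/2-4\e$ for $-4\e\le\beta\le1$ to get $\ln(2p)\ge\e(n/m-7)$. As $\e(|F|+f)=f/96$, this gives
$$(2p)^{|F|+f}\ge e^{-f}e^{fn/(96m)}\ge2^{-O(f)}(n/m)^f.$$
By Lemma \ref{bipartite}, $xy$ lies in at least $2^{-|F|-O(f)}n^{f-2}$ embeddings.

In both cases $xy$ is heavy, a contradiction. So $G$ is $K_{r+1}$-free, and it is $r$-partite by \cite{AES}. Now (\ref{left}) gives $n(n-m)\le2\tau n^2/\e$. Altogether we deleted at most $3\tau n^2/\e\le\kappa^{-5}n^2$ edges.
\qed
\medskip

Given a graph $H$, take a partition $V_1\cup\dots\cup V_r$ with as many edges as possible between the parts. As in \cite{M}, let $B$ be the set of \emph{bad} edges, those inside parts, and let $M$ be the set of \emph{missing} pairs, the non-edges between parts. Every embedding of $F$ uses a bad edge. By the choice of the partition, every vertex $x$ has at least $d_B(x)$ neighbors in each part. Put
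$$\alpha=(13r)^{-f}/8,\qquad\text{so that}\qquad\kappa\ge100rf^4/\alpha.$$

\begin{lemma}\label{count}
Let $H$ have $n$ vertices and $t_r(n)+q$ edges, where $q\ge1$, and suppose that $|B|\le\kappa^{-5}n^2$. Then $|B|\ge|M|+q$, each $|V_i|$ is within $n/\kappa^2$ of $n/r$, and $\#F\ge\alpha|B|n^{f-2}$.
\end{lemma}

\proof
The number of pairs between parts is
$$t_r(n)+q-|B|+|M|=(1-1/r)n^2/2-\tfrac12\sum_i(|V_i|-n/r)^2.$$
It is at most $t_r(n)$, which gives the first assertion and also $n^2\ge\kappa^5$. The second assertion follows from $t_r(n)\ge(1-1/r)n^2/2-r/8$.

Let $B_1$ consist of the bad edges $xy$ with $d_M(x),d_M(y)\le n/(3r)$. Such $x,y$ have at least $n/(4r)$ common neighbors in each other part. Send $u,v$ to $x,y$, the rest of their color class to the part of $x$, and the other classes to these common neighborhoods. There are at least $(n/13r)^{f-2}$ such injections, and at most $f^2|M|n^{f-4}$ of them send an edge to $M$. Hence $\#F\ge4\alpha|B_1|n^{f-2}$.

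Let $B_2$ consist of the bad edges with an end $x$ such that $d_B(x)\ge n/(12r)$. For each such $x$, send $u$ to $x$ and the color classes of $F-u$ into the neighborhoods of $x$ in the $r$ parts. In the same way this gives at least $4\alpha n^{f-1}$ embeddings. There are at least $|B_2|/n$ such vertices, so $\#F\ge4\alpha|B_2|n^{f-2}$.

Every other bad edge has an end $x$ with $d_B(x)<d_M(x)/4$. There are at most $|M|/2\le|B|/2$ of these edges, so $B_1$ or $B_2$ has size at least $|B|/4$.
\qed

\begin{lemma}\label{frames}
If $1\le q\le\kappa^{-9}n^2$, then $\Aut(F)\,c(n,q,F)\ge qn^{f-2}/(2\kappa)$ and $h_F(n,q)\le(1+\kappa^9q/n^2)\,c(n,q,F)$.
\end{lemma}

\proof
Take a graph and a frame that attain $c(n,q,F)$. Each $V_i$ has at least $n/(2r)$ vertices. Rearrange the edges inside each $V_i$ so that the degrees there differ by at most one. This does not change the number of copies with one defect.

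Let $b$ be the number of edges that do not join two different $V_i$. If $s<1$ then $b=q$, and otherwise $b\le q+sn+r(s+1)^2\le3sn$. In both cases $b\le3\kappa^3q\le\kappa^{-5}n^2$. Lemma \ref{count} now gives $\#F\ge qn^{f-2}/\kappa$.

Since the degrees inside $V_i$ are nearly equal, there are at most $4rb^2/n$ paths with two edges inside the $V_i$. So the number of embeddings with two or more defects is at most
$$f^2s^2n^{f-2}+f^3sbn^{f-3}+f^4b^2n^{f-4}+4rf^3b^2n^{f-4}\le\kappa^7q^2n^{f-4}\le qn^{f-2}/\kappa^2.$$
Every other embedding has exactly one defect, and both assertions follow.
\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

We may assume that $2^{-\ell(F)}\le\kappa^{-9}$, so the upper bound is given by Lemma \ref{frames}. It remains to find a frame in an optimal graph $H$. Let $V_1,\dots,V_r$, $B$ and $M$ be as defined before Lemma \ref{count}. Lemmas \ref{stable} and \ref{count}, together with (\ref{upper}), give
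\begin{equation}\label{basic}
\#F\ge\alpha|B|n^{f-2},\qquad |B|\le\min(\kappa q,\ \kappa^{-5}n^2).
\end{equation}
Let
$$X=\{x:\ d_B(x)\ge n/\kappa\},\qquad\text{so that}\qquad|X|\le2\kappa^2q/n.$$
The first claim sharpens \cite[Lemma 3.3]{PY} and uses the same exchange of edges.

\medskip
{\bf Claim 1.} Every missing pair meets $X$.

Proof of Claim. Suppose that $xy\in M$ avoids $X$. An embedding created by adding $xy$ also uses a bad edge, which either meets $xy$ or is disjoint from it. So the number created is at most
$$(2n/\kappa)f^3n^{f-3}+|B|f^4n^{f-4}<\alpha n^{f-2}.$$
By (\ref{basic}), some bad edge lies in at least $\alpha n^{f-2}$ embeddings. Replacing that edge by $xy$ lowers $\#F$, a contradiction. \qed

\medskip
{\bf Claim 2.} $|V_i|-|V_j|\le1+\kappa^2q/n$ for all $i\ne j$.

Proof of Claim. Choose $x\in V_i$ with $d_B(x)\le4r|B|/n$. Delete all edges at $x$, move $x$ to $V_j$, and join it to every vertex outside its new part. The number of edges grows by some
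$$k\ge|V_i|-|V_j|-1-4r|B|/n.$$
The new set $B'\subseteq B$ of bad edges avoids $x$. Each new embedding uses $x$ and an edge of $B'$, so there are at most $f^3|B|n^{f-3}$ of them.

Suppose that $k>0$. Then $|B'|\ge q+k$, and we delete $k$ random edges of $B'$. Each embedding survives with probability at most $1-k/|B|$. Since $H$ is optimal,
$$\#F\le(1-k/|B|)\,\#F+f^3|B|n^{f-3}.$$
By (\ref{basic}) we get $k\le f^3|B|/(\alpha n)$, which also holds if $k\le0$. Therefore $|V_i|-|V_j|-1\le\kappa|B|/n\le\kappa^2q/n$. \qed

\medskip
By the two claims, $X,V_1\setminus X,\dots,V_r\setminus X$ is a frame of $H$. Consequently $h_F(n,q)\ge c(n,q,F)$, and the theorem is proved. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{sharp}.}
Here $n^2\ge\kappa^9$, so $p=(t_r(n)+q)/\binom n2\le(1-1/r)(1+1/\kappa)$. In a uniformly random graph with $t_r(n)+q$ edges, the expected number of embeddings is at most
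$$p^{|F|}n^f\le2(1-1/r)^{|F|}n^f<qn^{f-2}/(2\kappa).$$
By Lemma \ref{frames}, $h_F(n,q)<c(n,q,F)$, so no optimal graph has a frame. The same lemma with $q=1$ gives $h_F(n,q)<q\,c(n,F)$. \qed

\section{Proof of Theorem \ref{edge}}

From now on $F$ is fixed and constants may depend on it. It suffices to consider a sequence of optimal graphs $H$ with $q/n^2\to0$. We keep the notation of Section \ref{secmain}. Thus $|M|\le|B|=O(q)$, $|X|=O(q/n)$ and $|V_i|=(1+o(1))N$.

For a vertex $x$, let $\xi^x_i$ be the proportion of $V_i\setminus X$ adjacent to $x$. If $x\in X$, then $\xi^x\in[1/\kappa,1]^r$. Only $o(n^{f-1})$ maps through $x$ involve a bad or missing pair that avoids $x$. Hence
\begin{equation}\label{vertex}
x\text{ lies in }(P(\xi^x)+o(1))N^{f-1}\text{ embeddings},
\end{equation}
and this remains true after $o(n^2)$ pairs are changed. Also $d_B(x)-d_M(x)=(\rho(\xi^x)+o(1))N$.

To \emph{clean} $x$ means to delete the bad edges at $x$ and add the missing pairs at $x$. This lowers the number of edges by $(\rho(\xi^x)+o(1))N$. As $P(0,1,\dots,1)=0$, it lowers $\#F$ by $(P(\xi^x)+o(1))N^{f-1}$.

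\medskip
\noindent{\bf Proof of Theorem \ref{edge}.}
Suppose that $x\in X$, and clean $x$. If there are now too many edges, delete the surplus. Otherwise restore the number of edges by adding at most $n$ random non-edges inside $V_1$. Each new edge is the only bad edge of at most $(a+o(1))N^{f-2}$ embeddings. The expected number of embeddings that use a new edge and another bad edge is $O(|B|n^{f-3}+n^{f-2})=o(n^{f-1})$. Optimality therefore gives
$$P(\xi^x)\le a\max(\rho(\xi^x),0)+o(1).$$
But $P-a\max(\rho,0)$ has a positive minimum on $[1/\kappa,1]^r$. So $X=\emptyset$. \qed

\medskip
\noindent{\bf Proof of (\ref{diamond}).}
An optimal graph consists of a complete bipartite graph with parts of sizes $x\le y$, where $x\ge2n/5$, together with $b_1$ and $b_2$ edges inside the parts. Let $b=b_1+b_2$. Let $\phi(b)$ be the minimum of $\sum\binom{d_i}2$ over $y$ nonnegative integers with sum $2b$. Writing $2b/y=j+\beta$ with $j$ an integer and $0\le\beta<1$, we have
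$$\phi(b)=2bj-y\binom{j+1}2=\frac{2b^2}y-b+\frac y2\beta(1-\beta).$$
Here $\beta(1-\beta)$ is the least variance of an integer random variable with mean $2b/y$, so it is subadditive in $b$. Thus $\phi(b)\le\phi(b_1)+\phi(b_2)+4b_1b_2/y$.

Count the copies of $F$ that use one bad edge, two adjacent bad edges, or one bad edge from each part. Their number is at least
$$b\binom x2+x\big(\phi(b_1)+\phi(b_2)\big)+4b_1b_2\ge b\binom x2+x\phi(b).$$
The right side is attained if the larger part holds a triangle-free graph with $b$ edges whose degrees differ by at most one. In the range of (\ref{diamond}) we have $b\le y^2/20$, and such a graph exists. For even $y$, fill disjoint perfect matchings of $K_{y/2,y/2}$ one after another. For odd $y$, the differences in $(y/3,y/2)$ define $2$-factors on $\mathbb Z_y$ with triangle-free union, and the difference $(y-1)/2$ gives a Hamilton cycle. Take $\lfloor b/y\rfloor$ of the other factors, and then take every second edge around this cycle until there are $b$ edges. \qed

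\section{Proof of Theorem \ref{rich}}\label{secrich}

Let $F$ be $t$-rich with $t\ge3$, and let $S$ be a set of at most two vertices. In $F-S$, any two vertices of one class are completely joined to a common $K_{r-1}$, which can be found greedily. So a proper $r$-coloring of $F-S$ is constant on each class. It follows that $\pi(S)=r!$ if $S$ meets $\{u,v\}$, and $\pi(S)=0$ otherwise. In particular $F$ is $r$-critical and $a=2(r-1)!$.

Let us check that almost all $r$-critical graphs are $t$-rich. Consider the triples that consist of an ordered partition of $f$ labeled vertices into $r$ classes, a graph between the classes, and a pair in the first class. Every $r$-critical graph comes from a triple, and a $t$-rich graph comes from exactly $(r-1)!$ triples. In almost all triples each class has at least $f/(2r)$ vertices, because any other partition carries fewer graphs than a balanced one by a factor $2^{\Omega(f^2)}$. By the Chernoff bound, almost all of these triples give a $t$-rich graph.

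Let $D_u\le D_v$ be the degrees of $u$ and $v$ in $F$.

\begin{lemma}\label{poly}
If $t$ is large in terms of $r$, then $P/\rho$ has a unique minimum point $\xi^*$ on $\{\xi\in[0,1]^r:\rho(\xi)>0\}$. We have $\xi^*=\sigma\one$ with $\sigma<1-1/(2r)$, and the Hessian of $P$ at $\xi^*$ is positive definite. The minimum value $\lambda$ satisfies
$$\lambda=\partial_1P(\xi^*)=(r-1)!\left(D_u\sigma^{D_u-1}+D_v\sigma^{D_v-1}\right)<a.$$
\end{lemma}

\proof
In this proof constants depend only on $r$. Write $P=P_u+P_v$ according to the deleted vertex, and put $k_w=(D_w-1)/(r-1)\ge t$ for $w\in\{u,v\}$. Applying the AM--GM inequality to the colorings that give $A_1$ the color $i$, we get
\begin{equation}\label{amgm}
P_w(\xi)\ge(r-1)!\sum_i\xi_i\prod_{j\ne i}\xi_j^{k_w},\qquad P_w(\eta\one)=r!\,\eta^{D_w}.
\end{equation}
On the hyperplane $\sum z_i=0$ we have $\ln(\frac1r\sum e^{z_i})\ge\gamma\min(|z|,|z|^2)$ for some $0<\gamma<1$. Indeed, the left side is convex and has a nondegenerate minimum at $0$. Write $\xi=\eta(\one+y)$ with $\sum y_i=0$, and let $\xi^0=(1-1/r)\one$. Let $U$ be an open neighborhood of $\xi^0$ in which $|y|<\gamma/2$ and all coordinates are less than $1-1/(2r)$. Using $y_i-y_i^2\le\ln(1+y_i)\le y_i$, we find for $\xi\in U$ and large $t$ that
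\begin{equation}\label{local}
\ln\frac{P_w(\xi)}{P_w(\eta\one)}\ge-k_w|y|^2+\ln\Big(\frac1r\sum_ie^{-(k_w-1)y_i}\Big)\ge|y|^2.
\end{equation}

Let $\mu(\xi)$ be the product of the $r-1$ largest coordinates of $\xi$. The region given by $\xi_1\le\dots\le\xi_r\le1$ and $\rho\ge0$ is a simplex. Its vertices are $\one$ and, for $1\le j\le r$, the point with $j$ coordinates $1-1/j$ and the others $1$. On it $\ln\mu$ is concave, and $(1-1/j)^{j-1}$ strictly decreases with $j$. So $\xi^0$ is the only minimum point of $\mu$ there. Hence $\mu\ge\mu(\xi^0)+\gamma'$ on $\{\rho\ge0\}\setminus U$ for some $\gamma'>0$. Since $\rho(\xi)\le\min_i\xi_i$, (\ref{amgm}) gives $P/\rho\ge(\mu(\xi^0)+\gamma')^{k_u}$ outside $U$. At $\xi^0+\one/D_u$, however, $P/\rho=O(k_u\,\mu(\xi^0)^{k_u})$. For large $t$ this is smaller, and it is also smaller than $a$.

By (\ref{local}), the minimum is therefore attained only on the diagonal inside $U$. It is attained once, because $P(\eta\one)$ is strictly convex in $\eta$. At this interior point the gradient of $P-\lambda\rho$ vanishes, which gives the formula for $\lambda$. By symmetry the Hessian acts as a scalar on $\one$ and as a scalar on $\one^\perp$. These are positive by (\ref{amgm}) and (\ref{local}).
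\qed

\medskip
\noindent{\bf Proof of Theorem \ref{rich}(a).}
Consider a sequence of optimal graphs with $q/n^2\to0$ and $q/n\to\infty$.

\medskip
{\bf Claim 3.} $\xi^x=\xi^*+o(1)$ uniformly for $x\in X$.

Proof of Claim. Rewire $(1+o(1))q/(\rho(\xi^*)N)$ vertices of $T_r(n)$ so that each has $\lfloor\sigma N\rfloor$ neighbors in every part. By (\ref{vertex}), comparison with this graph shows that $\#F\le(\lambda+o(1))qN^{f-2}$. Let $b$ be the number of bad edges of $H$ that avoid $X$. Counting embeddings with one defect, and using $q\le|B|-|M|$, we have
$$\frac{\#F}{N^{f-2}}\ge ab+N\sum_{x\in X}P(\xi^x)-o(q),\qquad q\le b+N\sum_{x\in X}\rho(\xi^x)+o(q).$$
Hence
$$(a-\lambda)b+N\sum_{x\in X}\big(P(\xi^x)-\lambda\rho(\xi^x)\big)\le o(q).$$
On $[1/\kappa,1]^r$ the function $P-\lambda\rho$ is nonnegative and vanishes only at $\xi^*$. So $b=o(q)$, $|X|=\Omega(q/n)$, and almost all $y\in X$ have $\xi^y=\xi^*+o(1)$. Take a set $Y$ of such vertices, with $|Y|$ tending to infinity sufficiently slowly.

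Now clean any $x\in X$. If there are too many edges, delete the surplus. Otherwise add the required edges between $Y\setminus\{x\}$ and $V_1\setminus X$, sharing them evenly among the vertices of $Y\setminus\{x\}$. By (\ref{vertex}) and $\partial_1P(\xi^*)=\lambda$, they create $(\lambda\rho(\xi^x)+o(1))N^{f-1}$ embeddings. Optimality gives $P(\xi^x)\le\lambda\max(\rho(\xi^x),0)+o(1)$, and the claim follows by compactness. \qed

\medskip
Define the \emph{weight} of a pair $e$ to be the number of embeddings into $H\cup\{e\}$ that use $e$, divided by $N^{f-2}$. By optimality no edge has larger weight than a non-edge. Fix $x\in X$. All but $o(n)$ vertices $y\in V_1\setminus X$ have $d_B(y)=o(n)$, and for these $xy$ has weight $\partial_1P(\xi^x)+o(1)=\lambda+o(1)$. Some of these pairs are edges and some are not. So every edge has weight at most $\lambda+o(1)$, and every non-edge has weight at least $\lambda-o(1)$.

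A bad edge that avoids $X$ has weight at least $a-o(1)$, so there is none. Next consider a pair inside $X$. Apart from $o(n^{f-2})$ exceptions, an embedding that uses it sends an edge $ww'$ of $F$ onto the pair and all other vertices outside $X$. Then $\pi(\{w,w'\})>0$, so we may assume that $w\in\{u,v\}$. Each further neighbor of $w$ or $w'$ has at most $(\sigma+o(1))N$ possible images in its part. There are at least $D_w-1$ such neighbors, and at least $t-2$ more if $w'\notin A_1$. So the weight of the pair is at most
$$2\,r!\Big(\sigma^{D_u-1}+\sigma^{t-2}\sum_{w\in\{u,v\}}D_w\sigma^{D_w-1}\Big)+o(1)\le2r\Big(\frac1t+\sigma^{t-2}\Big)\lambda+o(1).$$
For large $t$ this is less than $\lambda/2$. Hence the pair is an edge, and $X$ is a clique. \qed

\medskip
For part (b) we expand around a constant density, as in Lov\'asz's proof of the local Sidorenko inequality \cite{Lo}.

\medskip
\noindent{\bf Proof of Theorem \ref{rich}(b).}
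The random construction in the introduction gives the upper bound. For the lower bound take an optimal $H$, and now let $X,V_1,\dots,V_r$ denote its frame from part (a). Put $\zeta=|X|/n$ and $x_i=|V_i|/n$. By taking $\delta$ small and $n$ large, we make $\zeta$, all $|x_i-1/r|$ and all $|\xi^z-\xi^*|$ with $z\in X$ as small as we wish. Below, $\gamma>0$ is a small constant that depends only on $F$.

Let $W$ be the adjacency function of $H$ with loops added on $X$. Let $\overline W$ be obtained by replacing $W$ between $X$ and each $V_i$ by its average $\eta_i$. Write $T(W)$ for the homomorphism density of $F$ in $W$, so that $\#F=(T(W)+o(1))n^f$.

\medskip
{\bf Claim 4.} $T(W)\ge T(\overline W)$.

Proof of Claim. Sort the homomorphisms by the set $S$ of vertices sent to $X$. Then $T(W)=\sum_S\zeta^{|S|}T_S(W)$, where
$$T_S(W)=\sum_\chi\ \prod_{w\notin S}x_{\chi(w)}\ \E\prod_{w'w\in F,\ w'\in S,\ w\notin S}W(z_{w'},y_w).$$
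Here $\chi$ runs over the proper $r$-colorings of $F-S$, and the vertices $z_{w'}\in X$ and $y_w\in V_{\chi(w)}$ are independent and uniform. Note that $T_\emptyset=0$. Put $g=W-\overline W$ and, with $z,z'\in X$ and $y\in V_i$ uniform,
$$\nu_1=\sum_i\E_z(\E_yg)^2,\quad\nu_2=\sum_i\E_y(\E_zg)^2,\quad\nu_3=\sum_i\E_{z,z'}\big(\E_y\,g(z,y)g(z',y)\big)^2.$$

Expand $W=\overline W+g$. Then $T_S(W)-T_S(\overline W)$ is a sum of terms $g(J)=\E\prod_{w'w\in J}g(z_{w'},y_w)$ with coefficients in $[\gamma,1]$. There is one term for each $\chi$ and each nonempty set $J$ of edges leaving $S$. If $|J|=1$ then $g(J)=0$.

For a vertex $w$ covered by $J$, average the product of the factors at $w$ over the image of $w$, and let $m(w)$ be the mean square of the result. If $w$ has degree one in $J$, then $m(w)\le\nu_1$ for $w\notin S$ and $m(w)\le\nu_2$ for $w\in S$. If its degree is $k\ge2$, then $m(w)$ is a density of $K_{2,k}$ in $g$. Since $|g|\le1$, the Cauchy--Schwarz inequality bounds it by the sum $\nu_3$ of the $4$-cycle densities. If $|J|\ge2$, then $J$ covers two vertices $w_1,w_2$ on the same side, and Cauchy--Schwarz gives
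\begin{equation}\label{cs}
|g(J)|\le\sqrt{m(w_1)m(w_2)}\le\nu_1+\nu_2+\nu_3.
\end{equation}
This suffices for $|S|\ge3$.

Let $|S|=2$. If some vertex outside $S$ has degree one in $J$, then either $|J|=1$ or (\ref{cs}) gives $|g(J)|\le\nu_1+\sqrt{\nu_1\nu_3}$. Otherwise $g(J)$ is the mean of a square. Now take $S=\{u,v\}$, and let $J$ join $S$ completely to one or two common neighbors in $A_2$. As $\chi$ varies, these terms include all the summands of $\nu_2$ and $\nu_3$.

Finally, $\sum_{|S|=1}T_S(W)=\E_z\widetilde P(\xi^z)$, where the coefficients of the polynomial $\widetilde P$ are close to those of $r^{1-f}P$. By Lemma \ref{poly}, $\widetilde P$ is strongly convex near $\xi^*$. So this sum exceeds the corresponding sum for $\overline W$ by at least $\gamma\nu_1$. Altogether $T(W)-T(\overline W)$ is at least
$$\gamma\zeta\nu_1+\zeta^2\big(\gamma\nu_2+\gamma\nu_3-O(\nu_1+\sqrt{\nu_1\nu_3})\big)-O\big(\zeta^3(\nu_1+\nu_2+\nu_3)\big),$$
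which is nonnegative for small $\zeta$. \qed

\medskip
It remains to equalize the $x_i$ and the $\eta_i$. Put
$$\bar x=\frac{1-\zeta}r,\quad\eta=\frac{\sum x_i\eta_i}{\sum x_i},\quad Q=\sum(x_i-\bar x)^2,\quad R=\sum(\eta_i-\eta)^2.$$
If $p'=p+o(1)$ is the edge density of $\overline W$, then $\Psi(\zeta,\eta)=p'+Q$.

The polynomial $T(\overline W)/\zeta$ is symmetric in the pairs $(x_i,\eta_i)$. Expand it about the point where all of them equal $(\bar x,\eta)$. The linear term is a bounded multiple of $\sum(\eta_i-\eta)=O(\sqrt{QR})$. By Lemma \ref{poly}, the remainder is at least $\gamma R-O(Q+\sqrt{QR})$. Therefore
$$T(\overline W)\ge\Phi(\zeta,\eta)-O(\zeta Q).$$
Since $\Psi(0,\eta)<p'$, there is $\zeta'\in(0,\zeta]$ with $\Psi(\zeta',\eta)=p'$. As $|\partial_\zeta\Psi|\le2$, we have $\zeta-\zeta'\ge Q/2$. Moreover $\partial_\zeta\Phi\ge\gamma$ near $(0,\sigma)$. Hence, for small $\zeta$,
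$$\Phi(\zeta',\eta)\le\Phi(\zeta,\eta)-\gamma Q/2\le T(\overline W)\le T(W).$$
Letting $n\to\infty$ and passing to a limit point of $(\zeta',\eta)$ completes the proof. \qed

\end{document}
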